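\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
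\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Rational maps at their peak}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of dynamical systems: the case of morphisms}
Silverman \cite{Sil98} constructed a moduli space for the self-maps of $\PP^1$ of a given degree, taken up to conjugation. Petsche, Szpiro and Tepper \cite{PST} and Levy \cite{Levy} did the same for endomorphisms of $\PP^n$. One records a map by the coefficients of the $n+1$ forms defining it, and lets $\SL_{n+1}$ act on the projective space of coefficients. Every endomorphism of degree at least $2$ is stable in the sense of geometric invariant theory, so the conjugacy classes are the points of a variety.

\subsection{The problem of indeterminacy}
Many of the most studied systems in higher dimension are not morphisms. H\'enon maps, and Cremona transformations in general, have points of indeterminacy. The standard substitute for regularity is \emph{algebraic stability}, which asks that degrees multiply under iteration. So one is led to ask: \emph{do algebraically stable rational maps with given degrees have a moduli space?}

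The construction above does not provide one. Lee and Silverman \cite{LS} showed that a plane H\'enon map is never stable in the space of coefficients, and that it is unstable once its degree is at least $3$. These maps are algebraically stable, yet they have no image in the quotient.

We answer the question affirmatively, in every dimension and characteristic, whenever the largest of the degrees occurs only once. This restriction cannot be dropped (Example \ref{Ex:nopeak}).

\subsection{Peaks and Chow forms}
A dominant rational map $f:\PP^n\dashrightarrow\PP^n$ has a multidegree $\bd=(d_0,\ldots,d_n)$, where $d_i$ is the degree of the strict preimage of a general linear space of codimension $i$. Suppose that $d_p$ exceeds its neighbors; we say that $\bd$ has a \emph{peak} at $p$. The fastest growing objects are then the preimages of linear spaces of codimension $p$ and the images of linear spaces of dimension $p$. The coefficients of $f$ describe instead the preimages of hyperplanes. In general this is the wrong codimension, and it accounts for only one direction of time.

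We therefore record $f$ by two Chow forms of its graph. The first, $R_p$, describes those preimages, and the second, $R_{p+1}$, describes those images. Our main result, Theorem \ref{Th:main}, says that \emph{if $d_p(f^m)=d_p^m$ for all $m$, then the pair $(R_p,R_{p+1})$ is stable} for the polarization
$$\cO(d_p-d_{p+1},\ d_p-d_{p-1}).$$
It is enough to test one explicit value of $m$, depending only on $\bd$. Consequently all these maps lie in an open subset of the variety of maps of multidegree $\bd$ on which conjugation is a proper action, with a quasi-projective geometric quotient.

For a plane Cremona transformation the two forms amount to $f$ and $f^{-1}$. So although a H\'enon map of degree at least $3$ is unstable, and so is its inverse, \emph{the pair $(f,f^{-1})$ is stable}.

\subsection{Moduli of rational maps: the past}
Rosenlicht's theorem gives a geometric quotient of some dense open set, but does not say which maps belong to it. Beyond morphisms, the more precise results known to us concern special classes. Friedland and Milnor \cite{FM} classified polynomial automorphisms of the plane by normal forms. Cerveau and D\'eserti \cite{CD} studied plane Cremona transformations of small degree. Stability of quadratic maps of $\PP^2$ in the space of coefficients is examined in \cite{MS} and \cite{LS}. Gotou \cite{Gotou} constructed moduli of correspondences on $\PP^1$ from the equation of the graph.

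Several of our tools come from elsewhere. Chow forms in products of projective spaces are classical; see \cite{GKZ, OT}. The interpretation of their weights as intersection numbers goes back to Mumford \cite{Mumford}. Such weights behave like heights \cite{Ferretti}, and Lemma \ref{Lem:scroll-Bezout} is a geometric counterpart of the arithmetic B\'ezout inequality of \cite{BGS}. The degrees $d_i$ and their submultiplicativity appear in \cite{RS}. In complex dynamics the presence of a peak among the dynamical degrees is called cohomological hyperbolicity \cite{Guedj}. Proposition \ref{Prop:recursion} is an algebraic analogue of the transformation rule for the super-potentials of Dinh and Sibony \cite{DS}. Finally, the principle that estimates for a H\'enon map should involve the map and its inverse together is familiar from Silverman's height inequality \cite{Sil94}.

\subsection{Moduli of rational maps: this paper}
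Section \ref{Sec:Chow} treats a single map. We show that multiplicativity of degrees keeps certain intersections away from the bad locus of the map (Lemma \ref{Lem:Bezout}), and we introduce the Chow forms.

In section \ref{Sec:moduli} we define Chow stability, state Theorem \ref{Th:main}, and construct the quotient. The stability of algebraically stable maps is proved in section \ref{Sec:weights}. There we bound the weights of iterated images and preimages of linear spaces from above (Proposition \ref{Prop:recursion}) and from below (Proposition \ref{Prop:lower}), and compare the two bounds.

Section \ref{Sec:examples} applies the theorem to maps of large topological degree, to Cremona transformations and to regular automorphisms, and shows that both hypotheses are needed. The Appendix verifies that the Chow forms depend algebraically on the map.

\subsection{Conventions}
We work over an algebraically closed field $k$ of arbitrary characteristic. Varieties are reduced and separated but may be reducible. Maps are conjugated by linear transformations only. ``Stable'' means properly stable in the sense of \cite{MFK}, so stabilizers are finite. The space of lines in a vector space $W$ is denoted $\PP(W)$.

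Cycles are taken over an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. Linear forms, or sections of a line bundle, are \emph{generic} if their coefficients are algebraically independent over a field of definition, containing $k$, of everything chosen before. Generic sections of globally generated line bundles cut every previously chosen subvariety in the expected dimension, or not at all. We use this without further comment.

\subsection{Notation}\mbox{}

\medskip
\begin{tabular}{ll}
$\PP$, $V$ & $\PP^n$, with $n\geq 1$, and its space of linear forms\\
$\Gamma$ & Closure of the graph of $f$ in $\PP\times\PP$\\
$|Z|$ & Support of a cycle $Z$\\
$R_i\in W_i$ & The $i$-th Chow form of $f$\\
$\Rat_\bd$ & Variety of dominant rational maps of multidegree $\bd$\\
$\Rat^s_\bd$ & -- its Chow stable locus\\
$M_\bd$ & -- the quotient of that locus\\
$a,\ d,\ b$ & The degrees $d_{p-1},\ d_p,\ d_{p+1}$ around the peak\\
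\end{tabular}

\section{Rational maps and their Chow forms}\label{Sec:Chow}

\subsection{Multidegrees}
Let $f:\PP\dashrightarrow\PP$ be a dominant rational map over $k$. Write $\pr_1,\pr_2:\Gamma\to\PP$ for the projections, and $h_1,h_2$ for the pullbacks of the hyperplane class.

\begin{definition}
The \emph{multidegree} of $f$ is $\bd=(d_0,\ldots,d_n)$, where
$$d_i\ =\ d_i(f)\ =\ h_1^{n-i}h_2^i\cdot[\Gamma].$$
We set $d_{n+1}=0$.
\begin{enumerate}
\item The multidegree has a \emph{peak at $p$}, where $1\leq p\leq n$, if $d_p>d_{p-1}$ and $d_p>d_{p+1}$.
\item The map $f$ is \emph{algebraically $p$-stable} if $d_p(f^m)=d_p(f)^m$ for all $m\geq1$.
\end{enumerate}
\end{definition}

Both projections are generically finite, so $d_0,\ldots,d_n$ are positive. We have $d_0=1$, the number $d_1$ is the degree of the coprime forms defining $f$, and $d_n$ is the degree of the extension of function fields. The sequence is log-concave by the Khovanskii--Teissier inequalities, so it has a peak exactly when its maximum is attained once.

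\subsection{Mobile cycles}
Choose a nonempty open set $U'\subset\PP$, defined over $k$, such that $\pr_2$ is finite and flat over $U'$ and $\pr_2^{-1}(U')$ lies over the domain of definition of $f$. Then $\pr_1$ identifies $\pr_2^{-1}(U')$ with an open set $U\subset\PP$. We have $\pr_1^{-1}(U)=\pr_2^{-1}(U')$, and
$$f:\ U\ \longrightarrow\ U'$$
is finite and flat. We are free to shrink $U'$.

\begin{definition}
An effective cycle $Z$ of pure dimension on $\PP_\Omega$ is \emph{mobile} if none of its components lies in a proper closed subset defined over $k$. For such a cycle, $f^*Z$ and $f_*Z$ denote the closures of its flat pullback and proper pushforward along $U\to U'$.
\end{definition}

The cycles $f^*Z$ and $f_*Z$ are mobile and do not depend on $U'$. Shrinking the open sets shows that $(f^m)^*=(f^*)^m$ and $(f^m)_*=(f_*)^m$. If $\Lambda$ and $\Lambda'$ are generic linear spaces, of dimension $p$ and codimension $p$ respectively, then every component of $\Gamma\cap(\Lambda\times\PP)$ and of $\Gamma\cap(\PP\times\Lambda')$ meets $\pr_1^{-1}(U)$. Hence
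\begin{equation}\label{Eq:supports}
|f_*\Lambda|=\pr_2\big(\Gamma\cap(\Lambda\times\PP)\big),\qquad
|f^*\Lambda'|=\pr_1\big(\Gamma\cap(\PP\times\Lambda')\big),
\end{equation}
and $\deg f_*\Lambda=\deg f^*\Lambda'=d_p$.

We need the refined B\'ezout theorem \cite[Theorem 12.3]{Fulton} in the following form. Let $A,B$ be effective cycles of complementary dimension in projective space. Any set of isolated points of $|A|\cap|B|$ has total intersection multiplicity at most $\deg A\cdot\deg B$, and if equality holds then this set is the whole of $|A|\cap|B|$.

\begin{lemma}\label{Lem:Bezout}
Let $Z$ be a mobile cycle.
\begin{enumerate}
\item If $Z$ has codimension $p$, then $\deg f^*Z\leq d_p\deg Z$. If equality holds and $\Lambda$ is a generic linear space of dimension $p$, then $\Gamma\cap(\Lambda\times|Z|)$ is a finite subset of $U\times U'$.
\item If $Z$ has dimension $p$, then $\deg f_*Z\leq d_p\deg Z$. If equality holds and $\Lambda'$ is a generic linear space of codimension $p$, then $\Gamma\cap(|Z|\times\Lambda')$ is a finite subset of $U\times U'$.
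\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Lambda$ meets $f^*Z$ in finitely many points. They all lie in $U$ and have total multiplicity $\deg f^*Z$. By the projection formula for $U\to U'$, the cycles $f_*\Lambda$ and $Z$ meet inside $U'$ in finitely many points with the same total multiplicity. B\'ezout's theorem gives the inequality. In the case of equality it shows that $|f_*\Lambda|\cap|Z|$ has no further points. The last assertion follows from \eqref{Eq:supports}, since $\pr_2$ is finite over $U'$.

For (2), the points of $\Lambda'\cap|f_*Z|$ lie in $U'$. So $Z$ and $f^*\Lambda'$ meet inside $U$ in finitely many points of total multiplicity $\deg f_*Z$. We conclude in the same way, using that $\pr_1$ is an isomorphism over $U$.
\end{proof}

\begin{corollary}\label{Cor:intermediate}
If $d_p(f^m)=d_p^m$, then $d_p(f^i)=d_p^i$ for all $0\leq i\leq m$.
\end{corollary}

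\begin{proof}
The lemma, applied to $(f^i)^*\Lambda'$, gives $d_p(f^{i+1})\leq d_p\cdot d_p(f^i)$. None of these inequalities can be strict for $i<m$.
\end{proof}

\subsection{Chow forms}
Fix $1\leq i\leq n+1$, and write the points of $\PP(V)^{n+1}$ as $(u_0,\ldots,u_{n-i},v_1,\ldots,v_i)$. Consider the incidence variety
$$I_i\ =\ \big\{\,u_0(x)=\cdots=u_{n-i}(x)=0,\ \ v_1(y)=\cdots=v_i(y)=0\,\big\}\ \subset\ \Gamma\times\PP(V)^{n+1},$$
where $(x,y)$ denotes a point of $\Gamma$. It is a bundle over $\Gamma$ with fiber $(\PP^{n-1})^{n+1}$. So it is integral, of dimension one less than $\PP(V)^{n+1}$.

\begin{definition}
The \emph{$i$-th Chow form} $R_i=R_i(f)$ is the equation, defined up to a scalar, of the pushforward of $[I_i]$ to $\PP(V)^{n+1}$.
\end{definition}

By the projection formula, $R_i$ has degree $d_i$ in each of the $u$'s and degree $d_{i-1}$ in each of the $v$'s. We write $W_i$ for the space of forms with these degrees. As $d_{i-1}>0$, the pushforward is nonzero, and $R_i$ is a power of an irreducible polynomial. The last form is $R_{n+1}=\det(v_1,\ldots,v_{n+1})^{d_n}$. Conjugating $f$ corresponds to letting $\SL(V)$ act on all $n+1$ arguments at once.

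Now let $i\leq n$. Let $K$ be the function field of the affine space $V^n$ of tuples $(u_1,\ldots,u_{n-i},v_1,\ldots,v_i)$, in which $u_0$ is omitted. The vanishing of these $n$ forms defines a vector bundle over $\Gamma$ inside $\Gamma\times V^n$. Its function field $K'$ has degree $d_i$ over $K$, and there is a tautological point $x\in\PP(K')$, lying over the generic point of $\PP$. Over $\Spec K$ the variety $I_i$ becomes the hyperplane $u_0(x)=0$ in $\PP(V)_{K'}$. Pushing this forward to $\PP(V)_K$ we find, for any nonzero $x_0\in V$,
\begin{equation}\label{Eq:norm}
R_i\ =\ c\cdot\Nm_{K'/K}\big(u_0(x)/x_0(x)\big)\qquad\text{with } c\in K^*.
\end{equation}

\begin{lemma}\label{Lem:injective}
For $1\leq i\leq n$, the form $R_i(f)$ determines $f$.
\end{lemma}

\begin{proof}
Suppose that $R_i(f)$ and $R_i(g)$ are proportional, and let $x\in\PP(K')$ be the tautological point for $f$. Over an algebraic closure of $K'$, the linear form $u_0\mapsto u_0(x)$ divides $R_i(g)$. By \eqref{Eq:norm}, the point $x$ is conjugate over $K$ to the tautological point for $g$, so $v_1(g(x))=0$. But over $k(x)$ the form $v_1$ is generic among those vanishing at $f(x)$. Hence $g(x)=f(x)$, and since $x$ is a generic point of $\PP$ we get $g=f$.
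\end{proof}

\section{Moduli of rational maps with a peak}\label{Sec:moduli}

\subsection{Chow stability}
From here on we fix a multidegree $\bd$ with a peak at $p$, and abbreviate
$$a=d_{p-1},\qquad d=d_p,\qquad b=d_{p+1}.$$
Thus $0\leq a,b<d$. Let $\Rat_\bd$ be the set of dominant rational maps of multidegree $\bd$. By Proposition \ref{Prop:families} it is locally closed in the projective space of $(n+1)$-tuples of forms of degree $d_1$. We give it the reduced structure. The same proposition provides an $\SL(V)$-equivariant morphism
$$\ch:\ \Rat_\bd\ \longrightarrow\ \PP(W_p)\times\PP(W_{p+1}),\qquad f\ \longmapsto\ \big(R_p(f),R_{p+1}(f)\big).$$

\begin{definition}
A map $f\in\Rat_\bd$ is \emph{Chow stable} if $\ch(f)$ is stable with respect to the ample line bundle $L=\cO(d-b,\,d-a)$. The Chow stable maps form an invariant open subset $\Rat_\bd^s\subset\Rat_\bd$.
\end{definition}

\begin{theorem}\label{Th:main}
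Let $\bd$ be a multidegree with a peak at $p$.
\begin{enumerate}
\item The group $\PGL_{n+1}$ acts properly on $\Rat_\bd^s$, and there is a geometric quotient $M_\bd$, which is a quasi-projective variety.
\item Let $j$ be a positive integer such that
\begin{equation}\label{Eq:j}
(n+1)(nd+1)\,(a^j+b^j)\ <\ d^j.
\end{equation}
Every $f\in\Rat_\bd$ with $d_p(f^{2j})=d^{2j}$ is Chow stable. In particular, every algebraically $p$-stable map of multidegree $\bd$ is Chow stable.
\end{enumerate}
\end{theorem}

Inequality \eqref{Eq:j} holds for all large $j$. The substance of the theorem is part (2), to which section \ref{Sec:weights} is devoted.

\subsection{Proof of Theorem \ref{Th:main}, part (1)}
By Lemma \ref{Lem:injective} the morphism $\ch$ is injective on $k$-points. It is therefore quasi-finite, and quasi-affine by Zariski's main theorem. The preimage of the stable locus under an equivariant quasi-affine morphism consists of stable points for the pulled back line bundle \cite[Proposition 1.18]{MFK}. So $\Rat_\bd^s$ is an invariant open subset of the stable locus of $(\Rat_\bd,\ch^*L)$. On a stable locus the action is proper and has a quasi-projective geometric quotient \cite[Corollary 2.5 and Theorem 1.10]{MFK}; for positive characteristic see the appendices to Chapters 1 and 2 there. Both properties pass to invariant open subsets. \qed

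\section{Weights and scrolls}\label{Sec:weights}

\subsection{The numerical criterion}
Fix $f\in\Rat_\bd$, a basis $x_0,\ldots,x_n$ of $V$, and integers $r_0,\ldots,r_n$, not all zero, with $\sum r_l=0$. Put
$$\rho\ =\ \max_l r_l\ >\ 0.$$
In each of the linear forms $u_0,u_1,\ldots,v_1,v_2,\ldots$, assign weight $r_l$ to the coefficient of $x_l$. Let $w_i$ be the largest weight of a monomial occurring in $R_i(f)$. Note that $w_{n+1}=0$. By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, the map $f$ is Chow stable if and only if
\begin{equation}\label{Eq:HM}
\frac{w_p}{d-a}\ +\ \frac{w_{p+1}}{d-b}\ \ >\ \ 0
\end{equation}
for every such choice of basis and weights.

\subsection{Intersections on a scroll}
Consider the projective bundle
$$\bP\ =\ \Proj_{\PP^1}\Sym\big(\cO(r_0)\oplus\cdots\oplus\cO(r_n)\big).$$
Its tautological class $\xi$ and its fiber class $\phi$ satisfy
$$\xi^{n+1}=\sum r_l=0,\qquad \xi^n\phi=1,\qquad \phi^2=0.$$
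Over $\bbA^1=\Spec k[t]$ we identify $\bP$ with $\PP\times\bbA^1$, the summand $\cO(r_l)=\cO(r_l\cdot\infty)$ corresponding to $x_l$. The divisor $x_l=0$ has class $\xi-r_l\phi$. Fix an integer $c$ with $r_l+c>0$ for all $l$. Then $H=\xi+c\phi$ is very ample, and its sections are the linear forms
$$\sum_l g_l(t)\,x_l,\qquad \deg g_l\leq r_l+c.$$

\begin{definition}
For a cycle $\cA$ on $\bP$ of dimension $m+1\geq1$ we set
$$\deg\cA=\xi^m\phi\cdot\cA,\qquad e(\cA)=\xi^{m+1}\cdot\cA.$$
For a cycle $Z$ on $\PP$ we write $\overline Z$ for the closure of $Z\times\bbA^1$ in $\bP$, and call $e(Z):=e(\overline Z)$ the \emph{weight} of $Z$.
\end{definition}

If $\cA$ has positive dimension and codimension $s\geq1$, its class is $\deg\cA\cdot\xi^s+e(\cA)\,\xi^{s-1}\phi$. So for cycles of positive complementary dimensions,
\begin{equation}\label{Eq:product}
\cA\cdot\cB\ =\ e(\cA)\deg\cB\ +\ e(\cB)\deg\cA.
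\end{equation}
This number can be negative for effective cycles. The next lemma gives a condition under which it is not.

\begin{lemma}\label{Lem:scroll-Bezout}
Let $\cA,\cB$ be effective cycles on $\bP$ of positive complementary dimensions, whose supports are disjoint over $t=0$. Then $\cA\cdot\cB$ is at least the total multiplicity of the isolated points of $|\cA|\cap|\cB|$. In particular $\cA\cdot\cB\geq0$.
\end{lemma}

\begin{proof}
The image of $|\cA|\cap|\cB|$ in $\PP^1$ is closed and misses a point, so it is finite. Thus every distinguished variety of the intersection lies in a fiber. The restriction of $T_\bP$ to a fiber is an extension of $\cO_\PP$ by $T_\PP$. It splits because $H^1(\PP,T_\PP)=0$, so it is globally generated. Now $T_\bP$ is the normal bundle of the diagonal, and a distinguished variety on which this bundle is globally generated contributes nonnegatively \cite[Theorem 12.2(a)]{Fulton}. An isolated point contributes its multiplicity.
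\end{proof}

Let $\overline\Gamma\subset\bP\times_{\PP^1}\bP$ be the closure of $\Gamma\times\bbA^1$. Subscripts $1$ and $2$ indicate classes pulled back from the two factors.

\begin{lemma}\label{Lem:weights}
\begin{enumerate}
\item For $1\leq i\leq n+1$ we have $w_i=\xi_1^{n+1-i}\xi_2^i\cdot[\overline\Gamma]$.
\item A linear space $\Lambda\subset\PP$ of dimension $m$ has $e(\Lambda)\leq(m+1)\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $n+1$ generic sections $u_0(t),\ldots,u_{n-i}(t),v_1(t),\ldots,v_i(t)$ of $H$. Impose the $u$'s on the first factor and the $v$'s on the second. They cut $\overline\Gamma$ in a zero-cycle, supported over $\bbA^1$, of degree
$$H_1^{n+1-i}H_2^i\cdot[\overline\Gamma]\ =\ \xi_1^{n+1-i}\xi_2^i\cdot[\overline\Gamma]\ +\ cD,$$
where $D=(n+1-i)d_i+i\,d_{i-1}$ is the total degree of $R_i$.

The same sections define a morphism $\bbA^1\to\PP(V)^{n+1}$, and our zero-cycle is the Gysin pullback of $[I_i]$ along it. Gysin pullback commutes with proper pushforward \cite[Theorem 6.2]{Fulton}. So the degree of the zero-cycle is the degree in $t$ of the polynomial $R_i(u(t),v(t))$. This is $w_i+cD$, because the leading coefficients of the sections are generic.

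For (2), the same count shows that $H^{m+1}\cdot\overline\Lambda=e(\Lambda)+(m+1)c$ is the degree in $t$ of the determinant of $m+1$ generic sections restricted to $\Lambda$. Each entry of this determinant has degree at most $\rho+c$.
\end{proof}

\subsection{The growth of weights}
Pulling back a cycle of codimension $p$ typically multiplies its degree by $d$. Its weight, however, is carried along with the smaller factor $a$.

\begin{proposition}\label{Prop:recursion}
Let $Z$ be a mobile cycle.
\begin{enumerate}
\item If $Z$ has codimension $p$ and $\deg f^*Z=d\deg Z$, then
$$e(f^*Z)\ \leq\ a\,e(Z)+w_p\deg Z.$$
\item If $Z$ has dimension $p$ and $\deg f_*Z=d\deg Z$, then
$$e(f_*Z)\ \leq\ b\,e(Z)+w_{p+1}\deg Z.$$
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (1). Put $q=n-p=\dim Z$. Take generic sections $u_0(t),\ldots,u_q(t)$ of $H$, and let $\cL\subset\bP$ be their common zero locus. Imposed on the first factor, they cut $\overline\Gamma$ in an effective cycle of dimension $p$. Let $\cA$ be its pushforward to the second factor. Over $U'\times\bbA^1$ it agrees with the pushforward of $\cL$ under $f\times\mathrm{id}$. By Lemma \ref{Lem:weights},
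\begin{align*}
\deg\cA&=H_1^{q+1}\xi_2^{p-1}\phi\cdot[\overline\Gamma]=a,\\
e(\cA)&=H_1^{q+1}\xi_2^p\cdot[\overline\Gamma]=w_p+(q+1)cd.
\end{align*}

We check that $\cA$ and $\overline Z$ are disjoint over $t=0$. The forms $u_1(0),\ldots,u_q(0)$ define a generic linear space $\Lambda$ of dimension $p$. By Lemma \ref{Lem:Bezout}(1) and our hypothesis, $\Gamma\cap(\Lambda\times|Z|)$ is finite. The remaining generic form $u_0(0)$ vanishes at none of its points, as required.

Next, $\cL$ meets $\overline{f^*Z}$ in finitely many points, all in $U\times\bbA^1$. Their total multiplicity is
$$H^{q+1}\cdot\overline{f^*Z}\ =\ e(f^*Z)+(q+1)cd\deg Z.$$
By the projection formula for $f\times\mathrm{id}$, the cycles $\cA$ and $\overline Z$ meet inside $U'\times\bbA^1$ in finitely many points with the same total multiplicity. Lemma \ref{Lem:scroll-Bezout} and \eqref{Eq:product} now give
$$e(f^*Z)+(q+1)cd\deg Z\ \leq\ \big(w_p+(q+1)cd\big)\deg Z+a\,e(Z),$$
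which is (1).

We turn to (2). If $p=n$, then $Z$ and $f_*Z$ are multiples of $\PP$ and both sides vanish. Otherwise let $\cL$ be cut out by $p+1$ generic sections of $H$. Impose them on the second factor of $\overline\Gamma$, and let $\cA$ be the pushforward to the first factor. It has dimension $n-p\geq1$, and over $U\times\bbA^1$ it is the pullback of $\cL$ under $f\times\mathrm{id}$. We have
$$\deg\cA=b,\qquad e(\cA)=w_{p+1}+(p+1)cd.$$
By Lemma \ref{Lem:Bezout}(2), the cycles $\cA$ and $\overline Z$ are disjoint over $t=0$. Inside $U\times\bbA^1$ they meet in finitely many points, of total multiplicity
$$H^{p+1}\cdot\overline{f_*Z}\ =\ e(f_*Z)+(p+1)cd\deg Z.$$
Lemma \ref{Lem:scroll-Bezout} and \eqref{Eq:product} give (2).
\end{proof}

Choose a generic linear space $\Lambda'$ of codimension $p$, and then a generic linear space $\Lambda$ of dimension $p$. Set
$$A_i=(f^i)_*\Lambda,\qquad B_i=(f^i)^*\Lambda'.$$
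The weights of these two cycles cannot both be small.

\begin{proposition}\label{Prop:lower}
If $d_p(f^{2j})=d^{2j}$, then $e(A_j)+e(B_j)\geq d^j\rho$.
\end{proposition}

\begin{proof}
Choose $l$ with $r_l=\rho$. By Corollary \ref{Cor:intermediate}, both $A_j$ and $B_j$ have degree $d^j$, and
$$\deg\,(f^j)^*B_j\ =\ d^{2j}\ =\ d_p(f^j)\deg B_j.$$
So equality holds in Lemma \ref{Lem:Bezout}(1) for the map $f^j$ and the cycle $B_j$. We may take the open set $U'$ attached to $f^j$ inside $\{x_l\neq0\}$. The lemma and \eqref{Eq:supports} then show that
$$|A_j|\cap|B_j|\cap\{x_l=0\}\ =\ \emptyset.$$

Since $A_j$ is mobile, $\overline{A_j}$ meets the divisor $x_l=0$ properly, in an effective cycle $\cA$ of dimension $p$. That divisor has class $\xi-\rho\phi$, so
$$\deg\cA=d^j,\qquad e(\cA)=e(A_j)-\rho\,d^j.$$
We have just seen that $\cA$ and $\overline{B_j}$ are disjoint over $t=0$. Therefore
$$0\ \leq\ \cA\cdot\overline{B_j}\ =\ d^j\big(e(A_j)-\rho\,d^j+e(B_j)\big)$$
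by Lemma \ref{Lem:scroll-Bezout} and \eqref{Eq:product}.
\end{proof}

\subsection{Proof of Theorem \ref{Th:main}, part (2)}
Assume that $d_p(f^{2j})=d^{2j}$. By Corollary \ref{Cor:intermediate} we have $\deg A_i=\deg B_i=d^i$ for $i\leq j$. So Proposition \ref{Prop:recursion} gives, for $i<j$,
$$e(B_{i+1})\leq a\,e(B_i)+d^iw_p,\qquad e(A_{i+1})\leq b\,e(A_i)+d^iw_{p+1}.$$
Write $\omega=w_p/(d-a)$ and $\omega'=w_{p+1}/(d-b)$. By induction,
$$e(B_j)\leq a^je(\Lambda')+(d^j-a^j)\,\omega,\qquad e(A_j)\leq b^je(\Lambda)+(d^j-b^j)\,\omega'.$$
Combining this with Proposition \ref{Prop:lower}, we obtain
\begin{equation}\label{Eq:key}
d^j\rho\ \leq\ d^j(\omega+\omega')\ +\ a^j\big(e(\Lambda')-\omega\big)\ +\ b^j\big(e(\Lambda)-\omega'\big).
\end{equation}

It remains to bound the last two terms. By Lemma \ref{Lem:weights}(2), both $e(\Lambda)$ and $e(\Lambda')$ are at most $(n+1)\rho$. The forms $R_p$ and $R_{p+1}$ have total degree at most $(n+1)d$, and every $r_l$ is at least $-n\rho$. Hence $w_p$ and $w_{p+1}$ are at least $-n(n+1)d\rho$. The same bound holds for $\omega$ and $\omega'$, as $d-a$ and $d-b$ are positive integers. Thus \eqref{Eq:key} yields
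\begin{equation}\label{Eq:final}
\omega+\omega'\ \geq\ \rho\,\Big(1-(n+1)(nd+1)\,\frac{a^j+b^j}{d^j}\Big).
\end{equation}
The right hand side is positive by \eqref{Eq:j}. This proves \eqref{Eq:HM}, and with it the theorem. \qed

\begin{remark}\label{Rem:sharp}
If $f$ is algebraically $p$-stable, we may let $j$ tend to infinity in \eqref{Eq:final}. The outcome is
$$\frac{w_p}{d_p-d_{p-1}}\ +\ \frac{w_{p+1}}{d_p-d_{p+1}}\ \ \geq\ \ \max_l r_l.$$
Example \ref{Ex:Henon} shows that equality can occur.
\end{remark}

\section{Cremona transformations and other examples}\label{Sec:examples}

\subsection{First consequences}

\begin{corollary}
Let $\bd$ have a peak at $p$.
\begin{enumerate}
\item The centralizer in $\PGL_{n+1}$ of an algebraically $p$-stable map in $\Rat_\bd$ is finite, of order bounded independently of the map.
\item Let $f_t$ and $g_t$ be two families in $\Rat_\bd$ over a smooth pointed curve $(C,0)$, which are conjugate for every $t\neq0$. If $f_0$ and $g_0$ are algebraically $p$-stable, then they are conjugate as well.
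\end{enumerate}
\end{corollary}

\begin{proof}
Since the action is proper, the stabilizer group scheme is finite over the variety $\Rat_\bd^s$. This gives (1). In (2), both families lie in $\Rat_\bd^s$ near $0$. The resulting morphisms to the separated variety $M_\bd$ agree away from $0$, hence also at $0$.
\end{proof}

\begin{corollary}
If $d_n>d_{n-1}$, then every map in $\Rat_\bd$ is Chow stable. So the whole of $\Rat_\bd$ has a quasi-projective geometric quotient.
\end{corollary}

\begin{proof}
The peak is at $n$, and $d_n$ is multiplicative under composition.
\end{proof}

For $\bd=(1,\delta,\ldots,\delta^n)$ with $\delta\geq2$ this is the known moduli space of endomorphisms \cite{PST,Levy}.

\subsection{Invertible maps}
A birational map of $\PP^2$ of degree $d\geq2$ has multidegree $(1,d,1)$, with a peak at $1$. Let $\PP^N$ be the projective space of triples of ternary forms of degree $d$.

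\begin{corollary}\label{Cor:Cremona}
Let $f$ be a birational map of $\PP^2$ of degree $d\geq2$. Suppose that $\deg f^{2j}=d^{2j}$ for some $j$ with $d^j>4$. Then
$$(f,f^{-1})\ \in\ \PP^N\times\PP^N$$
is stable for the action of $\SL_3$ by conjugation and the polarization $\cO(1,1)$, and $f$ defines a point of $M_{(1,d,1)}$. For $d\geq5$ the condition $\deg f^2=d^2$ suffices.
\end{corollary}

\begin{proof}
Let $F$ be a triple of forms defining $f$. The common zero of two linear forms $u_0,u_1$ is their cross product. The form $v_1(F(u_0\times u_1))$ is nonzero, vanishes on the image of $I_1$, and has the same degrees as $R_1$. Since $R_1$ is linear in $v_1$ it is irreducible, so
\begin{equation}\label{Eq:R1}
R_1(f)\ =\ v_1\big(F(u_0\times u_1)\big).
\end{equation}
This formula defines an equivariant linear embedding $\PP^N\to\PP(W_1)$. Interchanging the two factors of $\PP\times\PP$ identifies $R_2(f)$ with $R_1(f^{-1})$. So stability of $(f,f^{-1})$ is the same as Chow stability of $f$.

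Here $a=b=1$, and the lines $\Lambda,\Lambda'$ have weight at most $2\rho$. Inequality \eqref{Eq:key}, whose proof did not use \eqref{Eq:j}, gives
$$(d^j-1)(\omega+\omega')\ \geq\ (d^j-4)\rho\ >\ 0.\qedhere$$
\end{proof}

The corollary applies to every H\'enon map, and to every composition of H\'enon maps, since their degrees are multiplicative \cite{FM}.

\begin{example}\label{Ex:Henon}
Consider the H\'enon map and its inverse
\begin{align*}
f&=[\,x_1x_2^{d-1}:\ x_0x_2^{d-1}+x_1^d:\ x_2^d\,],\\
f^{-1}&=[\,x_1x_2^{d-1}-x_0^d:\ x_0x_2^{d-1}:\ x_2^d\,].
\end{align*}
The $l$-th coordinate of $u_0\times u_1$ has weight $-r_l$. Writing $s=|r_0-r_1|-(d-1)r_2$, we read off from \eqref{Eq:R1} that
$$w_1=\max\{s,\ -(d-1)r_1\},\qquad w_2=\max\{s,\ -(d-1)r_0\}.$$
For $r=(-4,1,3)$ and $d\geq3$ we have $-(d-1)\leq w_1<0$. This is the instability found in \cite{LS}, and it is outweighed by $w_2=4(d-1)$. For $r=(-1,-1,2)$ we have $w_1=w_2=d-1$, so equality holds in Remark \ref{Rem:sharp}.
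\end{example}

\begin{example}
Let $f$ be a polynomial automorphism of $\mathbb{C}^n$ of degree $\delta_+\geq2$, with inverse of degree $\delta_-$. Suppose that $f$ is \emph{regular}, meaning that the indeterminacy loci of $f$ and $f^{-1}$ in $\PP^n$ are disjoint. By \cite[Chapter 2]{Sibony} there is an integer $1\leq p\leq n-1$ such that these loci have dimensions $n-p-1$ and $p-1$. Moreover $f^m$ has degree $\delta_+^m$ and the same indeterminacy locus as $f$.

A generic linear space of dimension $i\leq p$ misses that locus, so $d_i(f^m)=\delta_+^{im}$ for $i\leq p$. Likewise $d_i(f)=\delta_-^{n-i}$ for $i\geq p$. Thus the multidegree has a peak at $p$ and $f$ is algebraically $p$-stable. Every regular automorphism is therefore Chow stable.
\end{example}

\subsection{The hypotheses}
Neither the peak nor the condition on an iterate can be omitted.

\begin{example}\label{Ex:nopeak}
For $d\geq2$, the maps $f_t(x,y)=(x^d,\,y+t)$ have multidegree $(1,d,d)$, and all their degrees are multiplicative under iteration. For $t\neq0$ they are conjugate to $f_1$. But $f_0$ fixes a line pointwise and $f_1$ does not, so $f_0$ is not conjugate to $f_1$. Hence the orbit of $f_1$ has another orbit in its closure, and no invariant open set containing both has a geometric quotient.
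\end{example}

\begin{example}
For $d\geq2$, the map $(x,y)\mapsto(x,\,y+x^d)$ has multidegree $(1,d,1)$, but its iterates have degree at most $d$. It commutes with all translations in $y$, so it is not stable for any linearization.
\end{example}

\appendix
\section{The Chow forms vary algebraically}

\subsection{Statement}
The graphs of a family of rational maps are not assumed to form a flat family, so the following requires an argument.

Fix $\delta\geq1$. In the projective space of $(n+1)$-tuples of forms of degree $\delta$, let $\Rat_\delta$ be the set of tuples that have no common factor and define a dominant map. It is open, since a map is dominant exactly when it is quasi-finite at some point of its domain.

\begin{proposition}\label{Prop:families}
\begin{enumerate}
\item The functions $d_i$ are lower semicontinuous on $\Rat_\delta$. In particular each $\Rat_\bd$ is locally closed.
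\item If $\Rat_\bd$ is given its reduced structure, then $f\mapsto R_i(f)$ is a morphism $\Rat_\bd\to\PP(W_i)$ for $1\leq i\leq n+1$.
\end{enumerate}
\end{proposition}

Since $d_0$ is constant, and $R_{n+1}$ is constant on $\Rat_\bd$, we may assume $1\leq i\leq n$.

\subsection{Semicontinuity}
Let $S\subset\Rat_\delta$ be a reduced affine locally closed subscheme, over which the maps $f_s$ are given by a tuple $F$ of forms with coefficients in $\cO(S)$. Put $T=S\times V^n$, and let $Y\subset\PP\times T$ be the locally closed subscheme
$$F(x)\neq0,\qquad u_1(x)=\cdots=u_{n-i}(x)=0,\qquad v_1(F(x))=\cdots=v_i(F(x))=0.$$
It is a vector bundle over an open subset of $\PP\times S$, and so is flat over $S$.

For a point $s\in S$, closed or not, let $\eta_s$ be the generic point of $\{s\}\times V^n$. The fiber of $Y\to T$ over $\eta_s$ is the spectrum of a field extension of degree $d_i(f_s)$. By the fiberwise criterion, $Y\to T$ is flat at this point.

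Let $\cO$ be the henselization of $\cO_{T,\eta_s}$. By \cite[18.5.11]{EGA} there is a decomposition
$$Y_\cO\ =\ Y^{\mathrm{fin}}\sqcup Y',$$
where $Y^{\mathrm{fin}}$ is finite and flat of rank $d_i(f_s)$ over $\cO$, and $Y'$ has empty closed fiber. If $s'$ is a generization of $s$, then $\eta_{s'}$ lies in the image of $\Spec\cO$, and so $d_i(f_{s'})\geq d_i(f_s)$.

When $S$ is integral, $Y$ is finite and flat over a dense open subset of $T$, so $d_i$ is constant on a dense open subset of $S$. By Noetherian induction $d_i$ is constructible. This proves (1).

\subsection{Proof of part (2)}
Now let $S$ be open in $\Rat_\bd$, and let $s\in S$ be a closed point. Since $d_i$ is constant, $Y'$ has no points over any $\eta_{s'}$. Every generic point of $Y$ lies over some $\eta_{s'}$, and the same holds for $Y_\cO$ because $Y_\cO\to Y$ is flat. Hence $Y'$ is empty.

By descent and spreading out, $Y$ is finite and flat over a neighborhood $\{g\neq0\}$ of $\eta_s$ in $T$. Fix a nonzero $x_0\in V$. It does not vanish on the fiber over $\eta_s$, so we may assume that it vanishes nowhere on $Y$ over this neighborhood. Shrinking $S$ around $s$, we may also assume that $g$ is nonzero on every fiber of $T\to S$. For large $m$ the expression
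$$Q\ =\ g^m\,\Nm_{Y/T}\big(u_0(x)/x_0(x)\big)$$
is a polynomial in $u_0,\ldots,u_{n-i},v_1,\ldots,v_i$ with coefficients in $\cO(S)$. It satisfies $Q|_{u_0=x_0}=g^m$. By \eqref{Eq:norm}, its value at any closed point $s'\in S$ lies in $K^*\cdot R_i(f_{s'})$.

Consider the $\cO_S$-linear map
$$\Phi\ \longmapsto\ g^m\,\Phi\ -\ Q\cdot\Phi|_{u_0=x_0}$$
from $W_i\otimes\cO_S$ to a free module of polynomials of bounded degree. Its kernel at $s'$ consists of the elements of $W_i$ lying in $K\cdot R_i(f_{s'})$. The form $R_i(f_{s'})$ is a power of an irreducible polynomial that involves $u_0$. By Gauss's lemma such an element is a polynomial multiple of $R_i(f_{s'})$, and by comparing degrees it is a scalar multiple.

So the map has constant rank. As $S$ is reduced, its kernel is a line subbundle of $W_i\otimes\cO_S$, whose fiber at $s'$ is spanned by $R_i(f_{s'})$. This subbundle defines the required morphism $S\to\PP(W_i)$. \qed

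\end{document}
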